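\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\pc}[1]{Y^{\operatorname{pre}}(#1)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\begin{document}

\title[Bounding Pre-Images by Counting Cusps]
{Uniform Bounds on Quadratic Pre-Images by Counting Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{14G05, 37P15 (primary); 11G20 (secondary)}

\begin{abstract}
Fix an algebraic number $a$.  Faber, Hutz, Ingram, Jones, Manes, Tucker,
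and Zieve showed that, with finitely many exceptions for $a$, the number
of bounded-degree iterated pre-images of $a$ under $x^2+c$ is bounded as
$c$ varies over algebraic numbers of bounded degree.  We give a short
proof that applies to every $a$.  A pigeonhole argument at infinity,
carried out modulo a single prime, shows that the pre-image curves have
large gonality, and the theorems of Faltings--Frey and Northcott then give
the bound.  The proof needs no information about the singularities,
irreducibility, or genus of these curves.
\end{abstract}

\maketitle


\section{Introduction}

\subsection{Pre-Images of Bounded Degree}

The $2$-power torsion points of an elliptic curve are the iterated
pre-images of the origin under doubling.  The number of them that are
rational over a number field is bounded in terms of the degree of the
field.  This is a special case of Merel's theorem \cite{Merel}, but it
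can also be reached by a softer method.  Ogg's count of points modulo a
prime \cite{Ogg} shows that modular curves of high level have no maps of
small degree to $\PP^1$, and by a theorem of Frey \cite{Frey} such curves
have only finitely many points of small degree.

We apply the same method to the iterates $f_c^M$ of the polynomial
\[
f_c(x):=x^2+c,
\]
and obtain a short proof of the following result.

\begin{thm}\label{thm:intro}
For every $a\in\Qbar$ and all positive integers $B$ and $D$, there is an
integer $\kappa(B,D,a)$ such that
\[
\#\left\{z\in\Qbar : [K(z):K]\le B \text{ and } f_c^M(z)=a
\text{ for some } M\ge 1\right\}\le\kappa(B,D,a)
\]
whenever $K$ is a number field of degree at most $D$ containing $a$
and $c$.
\end{thm}

This is the main theorem of Faber, Hutz, Ingram, Jones, Manes, Tucker, and
Zieve \cite[Thm.~1.2]{FHIJMTZ}, except that they exclude finitely many
values of $a$ for each $B$ and $D$.  Theorem~\ref{thm:main} below gives
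their refined form \cite[Thm.~4.7]{FHIJMTZ}, again with no exclusions.
Their proof determines when the curve $f_c^N(x)=a$ is nonsingular, shows
that it is then irreducible, and computes the ramification between
consecutive curves.  It then adapts a finiteness theorem of Vojta
\cite{Vojta} and Song--Tucker \cite{SongTucker} to towers of curves.  The
excluded values are those for which the relevant curve is singular.

The statement for all $a$ is not new.  Ji and Xie
\cite[Thms.~1.2 and~1.9]{JiXie} recently proved such a bound for every
non-isotrivial one-parameter family of rational maps, using arithmetic
equidistribution, woven currents, and bifurcation theory together with
Frey's theorem.  What we offer is a proof for $x^2+c$ that treats all $a$
alike and is elementary apart from Frey's theorem.  That theorem concerns
arbitrary curves, and it takes the place of the theorem of Vojta and
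Song--Tucker.  It rests on deep work of Faltings, so our constant $\kappa$,
like that of \cite{FHIJMTZ}, is ineffective.

\subsection{Notation, Pre-Image Fields, and the Plan of the Proof}

Let $k$ be a field of characteristic other than $2$, and let $a\in k$.
As in \cite{FHIJMTZ}, the algebraic set $f_c^N(x)=a$ in the
$(x,c)$-plane is denoted by $\pc{N,a}$.  It may be singular or reducible,
so we work with the function fields of its components.

\begin{define}
A \textbf{pre-image field of level $N\ge 1$} for $a$ over $k$ is a field
$F=k(c,x_1,\dots,x_N)$ in which $c$ is transcendental over $k$ and,
with $x_0:=a$,
\begin{equation}\label{eq:chain}
x_n^2+c=x_{n-1}\qquad(1\le n\le N).
\end{equation}
The \textbf{cusps} of $F$ are the places of $F/k$ at which $c$ has a
pole.  The \textbf{gonality} of $F$ is the least value of $[F:k(\phi)]$
for $\phi\in F$ transcendental over $k$.
\end{define}

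Since $f_c^N(x)-a$ is monic in $x$, the function field of each
$k$-irreducible component of $\pc{N,a}$ is a pre-image field of level
$N$, with $x_n=f_c^{N-n}(x)$.  We use the basic facts about places of
function fields found in \cite[Chs.~I and~III]{Stichtenoth}.

The proof compares two estimates for the number $m$ of cusps of a
pre-image field over $\FF_q$.  At each cusp $x_n/x_1$ takes the value
$\pm1$, and these $m$ signs determine $x_n$ up to an additive constant.
The $x_n$ are distinct, so $N\le q\,2^m$.  On the other hand the cusps are
rational, so $m\le(q+1)\gamma$ if the gonality is $\gamma$.  Thus $\gamma$
grows with $N$.  Over a number field we reduce modulo one prime, which
serves for all $N$ at once.

The closest earlier argument is that of Doyle and Poonen
\cite[\S4]{DoylePoonen} for dynatomic curves in characteristic $p$.  They
apply Ogg's count to the points over $c=\infty$, and they use the
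finiteness of the ground field to show that there are many such points.
We take both ideas from them.  Our passage from gonality to uniform
boundedness also follows \cite[\S5]{DoylePoonen} and \cite[\S4]{FHIJMTZ}.
The local analysis at the cusps is well known; compare
\cite[Lem.~1]{Morton}, \cite[Lem.~3.1]{FHIJMTZ}, and \cite{FHS}.  Sorting
points by their signs at the poles of $c$ is in the spirit of
\cite{CallGoldstine} and \cite{Ingram}.  The principle that reduction does
not increase gonality goes back to Deuring \cite{Deuring}.  Xarles
\cite{Xarles} applies it to towers with good reduction, and
\cite[\S4]{DKOPRW} applies it to dynatomic curves whose reductions are
assumed geometrically irreducible.  Our observation is that no such
hypothesis is needed here: the reduction of a pre-image field is always a
pre-image field of the same level, and the count of cusps applies to all
of these.  We prove each of these steps from scratch.

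We study the cusps in \S\ref{sec:cusps}, bound the gonality in
\S\ref{sec:gonality}, and complete the proof of Theorem~\ref{thm:intro} in
\S\ref{sec:arithmetic}.  In \S\ref{sec:sharp}, which is not needed for
that proof, we also recover the second theorem of \cite{FHIJMTZ}, on
points of degree less than $2^{N-3}$.


\section{Cusps and Signs}
\label{sec:cusps}

In this section we show that the cusps of a pre-image field are rational,
and that over a finite field their number grows with the level.  A tilde
denotes a residue field or a residue class.  We will use the following
standard lemma twice, first at a cusp and later at a prime of a number
field.

\begin{lem}\label{lem:sqrt}
Let $E(y)/E$ be a field extension with $y^2\in E$.  Let $w$ be a valuation
on $E(y)$ that is discrete on $E$ and satisfies $w(2)=w(y)=0$.  Then
$E(y)$ has the same value group as $E$, and its residue field is
$\widetilde E(\tilde y)$.
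\end{lem}

\begin{proof}
Completion changes neither value groups nor residue fields, so we may
assume that $E$ is complete.  If $\tilde y\in\widetilde E$, then $y\in E$
by Hensel's lemma.  Otherwise $[\widetilde E(\tilde y):\widetilde E]=2$,
and both assertions follow because the product of the ramification index
and the residue degree is at most $[E(y):E]\le2$.
\end{proof}

\begin{lem}\label{lem:cusps}
Let $P$ be a cusp of a pre-image field $F$ of level $N$ over $k$.  Then
$P$ has residue field $k$, the function $x_1$ has a simple pole at $P$,
and $y_n:=x_n/x_1$ takes the value $\pm1$ at $P$ for $1\le n\le N$.  In
particular, $k$ is algebraically closed in $F$.
\end{lem}

\begin{proof}
Since $c=a-x_1^2$, the place $P$ lies over the infinite place of $k(x_1)$.
We have $y_1=1$, and \eqref{eq:chain} gives
\[
y_n^2=1+\frac{y_{n-1}}{x_1}-\frac{a}{x_1^2}\qquad(2\le n\le N).
\]
By induction, $y_n(P)=\pm1$.  Now $F$ is obtained from $k(x_1)$ by
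adjoining $y_2,\dots,y_N$ in turn, and by Lemma~\ref{lem:sqrt} no step
enlarges the value group or the residue field at $P$.  Hence the residue
field is $k$ and $1/x_1$ is a uniformizer.  Finally, $F$ has at least one
cusp, and the algebraic closure of $k$ in $F$ embeds in its residue field.
\end{proof}

\begin{prop}\label{prop:signs}
If a pre-image field of level $N$ over $\FF_q$ has $m$ cusps, then
$N\le q\,2^m$.
\end{prop}

\begin{proof}
The functions $x_1,\dots,x_N$ are distinct.  Indeed, if $x_i=x_j$ with
$i<j$, then applying $f_c^j$ gives $f_c^{j-i}(a)=a$, whereas
$f_c^{j-i}(a)$ is a non-constant polynomial in $c$.

Attach to $x_n$ the vector in $\{\pm1\}^m$ formed by the values of $y_n$
at the cusps.  If $x_i$ and $x_j$ have the same vector, then
$x_i-x_j=x_1(y_i-y_j)$ is regular at every cusp, since the poles of $x_1$
are simple.  It is also regular at every other place, being integral over
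$\FF_q[c]$.  Hence $x_i-x_j\in\FF_q$.  So each of the $2^m$ vectors
is attached to at most $q$ of the $x_n$.
\end{proof}

\begin{example}
For $a=-1/4$ we have $x_1-c=(x_1+1/2)^2$, so $k(x_1)$ is a pre-image field
of level $2$ with $x_2=x_1+1/2$.  Thus a step in \eqref{eq:chain} can be a
trivial extension, and two of the $x_n$ can have the same signs.  The
arguments above allow for both possibilities.
\end{example}


\section{Reduction and gonality}
\label{sec:gonality}

Throughout this section, $K$ is a number field and $a\in K$.  Fix a prime
$\pp\nmid2$ of $K$ at which $a$ is integral.  Let $\FF_q$ be its residue
field, and let $\pi\in K$ be a uniformizer.

\begin{thm}[Gonality Bound]\label{thm:gonality}
If a pre-image field $F$ of level $N$ for $a$ over $K$ has gonality
$\gamma$, then
\[
N\le q\,2^{(q+1)\gamma}.
\]
\end{thm}

\begin{proof}
We first reduce the field.  The Gauss valuation
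$w\bigl(\sum b_ic^i\bigr)=\min_i\operatorname{ord}_\pp(b_i)$ on $K(c)$ has
value group $\ZZ$ and residue field $\FF_q(\tilde c)$, with $\tilde c$
transcendental.  Extend $w$ to $F$ in any way.  By \eqref{eq:chain} the
$x_n$ are $w$-integral, and their residues satisfy
$\tilde x_n^2+\tilde c=\tilde x_{n-1}$.  For $n\ge1$ we have
$\tilde x_n\ne0$, since $f_{\tilde c}^n(0)$ is a non-constant polynomial in
$\tilde c$ and so differs from $\tilde a$.  Applying Lemma~\ref{lem:sqrt}
to $x_1,\dots,x_N$ in turn, we find that
\[
w(F^\times)=\ZZ\qquad\text{and}\qquad
\widetilde F=\FF_q(\tilde c,\tilde x_1,\dots,\tilde x_N).
\]
Thus $\widetilde F$ is a pre-image field of level $N$ for $\tilde a$ over
$\FF_q$.

Next we reduce a function of degree $\gamma$.  Choose $E=K(\phi)$ with
$[F:E]=\gamma$.  Then $[\widetilde F:\widetilde E]\le\gamma$, so
$\widetilde E$ is infinite.  The $w$-adic closure of $K$ in $F$ is a
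subfield with residue field $\FF_q$, so it cannot contain $\phi$.  We may
therefore choose $b\in K$ for which the integer $r=w(\phi-b)$ is as large
as possible.  Put
\[
\psi:=\pi^{-r}(\phi-b),
\]
so that $w(\psi)=0$ and $E=K(\psi)$.  If $\psi$ had the same residue as
some $b'\in K$, then $w(\phi-b-\pi^rb')>r$.  Hence
$\tilde\psi\notin\FF_q$, and $\tilde\psi$ is transcendental over $\FF_q$
by Lemma~\ref{lem:cusps}.  Every element of $E^\times$ has the form
$\pi^sg_1(\psi)/g_2(\psi)$, where the $g_i$ are $\pp$-integral polynomials
with nonzero reductions, and each $g_i(\psi)$ is a $w$-unit by this
transcendence.  It follows that $\widetilde E=\FF_q(\tilde\psi)$.

Finally we count the cusps of $\widetilde F$.  By Lemma~\ref{lem:cusps},
each lies over one of the $q+1$ rational places of $\FF_q(\tilde\psi)$.
Since $[\widetilde F:\FF_q(\tilde\psi)]\le\gamma$, there are at most
$(q+1)\gamma$ cusps.  The theorem now follows from
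Proposition~\ref{prop:signs}.
\end{proof}


\section{Arithmetic consequences}
\label{sec:arithmetic}

We quote the following result of Frey \cite[Prop.~2]{Frey}, which is a
consequence of Faltings' theorem on subvarieties of abelian varieties
\cite{Faltings91,Faltings94}; see also \cite{AbramovichHarris}.

\begin{thm}[Faltings--Frey]\label{thm:frey}
Let $X$ be a smooth, projective, geometrically irreducible curve over a
number field $K$, with $X(K)\ne\emptyset$, and let $B$ be a positive
integer.  If infinitely many $P\in X(\Qbar)$ satisfy $[K(P):K]\le B$, then
there is a non-constant $K$-morphism $X\to\PP^1$ of degree at most $2B$.
\end{thm}

By Lemma~\ref{lem:cusps}, the smooth projective model of a pre-image field
over $K$ is geometrically irreducible and has a $K$-rational point.  So
Theorem~\ref{thm:frey} applies to the model of every $K$-irreducible
component of $\pc{N,a}$.

We can now prove the main result.  For $K=\QQ(a)$ it is the bound of
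\cite[Thm.~4.7]{FHIJMTZ}, where a set of fewer than $16B$ values of $a$ is
excluded.

\begin{thm}[Uniform Bound]\label{thm:main}
Let $K$ be a number field, let $a\in K$, and let $B$ be a positive
integer.  Then the cardinality of
\[
S_c:=\left\{z\in\Qbar : [K(c,z):K]\le B \text{ and } f_c^M(z)=a
\text{ for some } M\ge1\right\}
\]
is bounded independently of $c\in\Qbar$.
\end{thm}

\begin{proof}
Choose $q$ as in \S\ref{sec:gonality}, and fix $N>q\,4^{(q+1)B}$.  By
Theorem~\ref{thm:gonality}, the function field of each $K$-irreducible
component of $\pc{N,a}$ has gonality greater than $2B$.  A component and
its smooth projective model become $K$-isomorphic after finitely many
points are removed from each.  Hence, by Theorem~\ref{thm:frey},
$\pc{N,a}$ has only finitely many points of degree at most $B$ over $K$.
Let $\Sigma$ be the finite set of their $c$-coordinates.

Suppose that $c\notin\Sigma$.  No $z\in S_c$ can satisfy $f_c^M(z)=a$ with
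$M\ge N$, for then $(f_c^{M-N}(z),c)$ would be a point of $\pc{N,a}$ of
degree at most $B$.  Therefore $\#S_c\le 2+4+\dots+2^{N-1}<2^N$.

It remains to see that $S_c$ is finite for each of the finitely many
$c\in\Sigma$.  Let $h$ be the absolute logarithmic height, and put
$H:=\max\{h(a),\,h(c)+\log2\}$.  From $z^2=f_c(z)-c$ we get
\[
2h(z)\le h(f_c(z))+h(c)+\log 2,
\]
so $h(f_c(z))\le H$ implies $h(z)\le H$.  By induction, every iterated
pre-image of $a$ has height at most $H$.  The elements of $S_c$ thus have
bounded height and bounded degree, and Northcott's theorem
\cite[Thm.~3.7]{Silverman} says that such a set is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
If $a,c\in K$ with $[K:\QQ]\le D$, and if $[K(z):K]\le B$, then
$[\QQ(a,c,z):\QQ(a)]\le BD$.  Apply Theorem~\ref{thm:main} to the field
$\QQ(a)$ and the integer $BD$.
\end{proof}

\begin{remark}
For $B=1$, the proof of Theorem~\ref{thm:main} needs only the Mordell
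conjecture \cite{Faltings83} in place of Theorem~\ref{thm:frey}, because a
curve with a rational point and gonality greater than $2$ has genus at
least $2$.  This case was proved for all $a$ in \cite[Thm.~4.1]{FHIJMTZ},
with the help of machine computations of the genera of the singular
curves.
\end{remark}


\section{The sharp degree bound}
\label{sec:sharp}

The lower bound on the gonality in Theorem~\ref{thm:gonality} is only
logarithmic in $N$.  This is enough for Theorem~\ref{thm:intro}, but not
for the following result \cite[Thm.~1.3]{FHIJMTZ}, which we include for
completeness.  The proof condenses the geometry of
\cite[\S\S2--3]{FHIJMTZ}.  The classical bound on the number of fixed
points of an automorphism replaces their genus formula and Castelnuovo's
inequality, and Theorem~\ref{thm:frey} supplies the arithmetic.

\begin{thm}
Let $K$ be a number field, let $a\in K$, and let $N\ge4$.
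\begin{enumerate}[\textup(a\textup)]
\item If the polynomial $f_c^n(0)-a\in K[c]$ has no repeated root for
$2\le n\le N$, then $\pc{N,a}$ has only finitely many points of degree
less than $2^{N-3}$ over $K$.
\item Over a suitable finite extension of $K$, the curve $\pc{N,a}$ has
infinitely many points of degree at most $2^{N-3}$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Working over $\Qbar$, we show by induction on $n\le N$ that
$\pc{n,a}$ is irreducible and that every non-constant rational function on
it has degree at least $2^{n-2}$.  Theorem~\ref{thm:frey} with
$B=2^{N-3}-1$ then gives (a).

The case $n=1$ is clear, so let $n\ge2$.  The map
$(x,c)\mapsto(x^2+c,c)$ identifies $\pc{n-1,a}$ with the quotient of
$\pc{n,a}$ by the involution $\sigma(x,c)=(-x,c)$, so $\sigma$ permutes
the components of $\pc{n,a}$ transitively.  The $2^{n-1}$ roots $c_0$ of
$f_c^n(0)-a$ give fixed points $(0,c_0)$ of $\sigma$, and these points are
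nonsingular because the roots are simple.  The unique component through
such a point is $\sigma$-stable, so $\pc{n,a}$ is irreducible.

Now let $\phi$ be a non-constant rational function on $\pc{n,a}$.  After a
M\"obius transformation we may assume that $\phi$ is finite at the points
$(0,c_0)$.  If $\phi=\phi\circ\sigma$, then $\phi$ comes from
$\pc{n-1,a}$, and $\deg\phi\ge2\cdot2^{n-3}$.  Otherwise
$\phi-\phi\circ\sigma$ is a nonzero function with at least $2^{n-1}$
zeros and at most $2\deg\phi$ poles, counted with multiplicity.  In both
cases $\deg\phi\ge2^{n-2}$.

(b) Let $K(x_1,x_2,x_3)$ be the function field of a component of
$\pc{3,a}$.  Since $x_2^2=x_1^2+x_1-a$, the subfield $K(x_1,x_2)$ has
genus $0$ and at most two cusps.  In this subfield, $x_3^2=x_2-c$ has a
double pole at each cusp and no other poles, and so has at most four
zeros.  By the Riemann--Hurwitz formula the component has genus at most
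$1$.  It therefore has infinitely many points over some finite extension
$L$ of $K$.  Extracting $N-3$ successive square roots lifts each of them
to a point of $\pc{N,a}$ of degree at most $2^{N-3}$ over $L$.
\end{proof}


\end{document}
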